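\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\stay}{\mathsf{stay}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\Pad}{\mathsf{Pad}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\Eq}{\mathtt{Eq}}
\newcommand{\tr}[1]{\llbracket #1\rrbracket}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\ESP}{\textsf{EXPSPACE}}
\newcommand{\ETI}{\textsf{EXPTIME}}

\title{The Geometry of Equivalence\\[4pt]
\large Undecidability for One-Pebble Tree Transducers,\\
and the Cost of Conversion at Fixed Order}
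\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that equivalence of deterministic pebble tree transducers is undecidable. One pebble
is enough, even if the input is a word and the two machines are total and differ only in their
initial state. It follows that equivalence is undecidable for compositions of two deterministic
macro tree transducers. The proof resembles, in reverse, the method of linear dependent types. That method
numbers the copies of a subprogram and reduces a question about the program to first-order
constraints on indexes. We start from the constraints, and build two programs whose outputs
coincide \emph{iff} the constraints hold. The same translation shows that convertibility of simply
typed $\lambda$-terms of order $r\geq 3$ is hard for $(r-3)$-fold exponential space. This is
within one exponential of the upper bound, while the previous lower bound was a tower of about
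half the height.
\end{abstract}

\section{Introduction}

Replacing a program by another one is safe when the two compute the same function. This cannot
be checked automatically in a general-purpose language, and much effort has gone into finding
restricted languages in which it can. Deterministic tree transducers are a good example.
Equivalence is decidable for top-down transducers~\cite{Esik}, for those definable in monadic
second-order logic~\cite{EM06}, and for top-down tree-to-string transducers~\cite{SMK}.

Much less is known about more expressive models. A \emph{pebble tree transducer} is a
finite-state machine which walks over its input, marks positions with a bounded number of pebbles,
and emits a tree from the root downwards. Milo, Suciu and Vianu introduced these machines as a
model of XML query languages, and proved that they can be type checked~\cite{MSV}. Engelfriet and
Maneth showed that their compositions are exactly the compositions of macro tree
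transducers~\cite{EM03}. Whether their equivalence is decidable has, to our knowledge, remained
open for every number of pebbles.\footnote{Section~\ref{sec:rw} discusses the neighbouring
problems and the earlier ideas we use.}

In this paper we answer the question negatively, as soon as \emph{one} pebble is available. We
exhibit two fixed one-pebble transducers which read a sequence of operations on two counters, and
whose outputs differ precisely when the sequence can be executed from zero to zero. The
construction is in Section~\ref{sec:undec}.

The construction has a parallel in Dal Lago and Petit's work on linear dependent types~\cite{DLP}, a discipline
due to Dal Lago and Gaboardi~\cite{DLG}. There, the copies of a duplicated term are numbered by an
index variable, and one first-order expression in that variable says what each copy does. A
program thereby becomes a first-order equational program, which can be read as a token machine,
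and a question about it becomes an equivalent set of \emph{proof obligations} on indexes. Their
purpose is to hand the obligations to a solver. We go in the opposite direction, to transfer
hardness. Given an obligation, we write an equational program defining two trees which are equal
exactly when the obligation holds. The program consists of indexed copies of a single test, and a
token which runs it only has to remember which copy it is in. A pebble can store that number.

What happens if the copies are made by higher-order functions instead? One then obtains lower
bounds for convertibility in the simply typed $\lambda$-calculus. This problem is not
elementary~\cite{Statman}, but becomes so when the order $r$ of types is fixed. Terui proved that
\emph{evaluating a Boolean term} of order $r$ takes a tower of about $r/2$
exponentials~\cite{Terui}, and we know of no better lower bound for \emph{comparing two terms}. In
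Section~\ref{sec:conv} we show that the right height for the latter, measured in space, lies
between $r-3$ and $r-2$.

\section{Indexed Copies at a Glance}
\label{sec:glance}

Comparing trees is a natural way to check a \emph{conjunction}: $\f(s,s')=\f(t,t')$ holds iff
$s=t$ and $s'=t'$. It is less evident that it can check a \emph{disjunction}. Consider
\[
  \f(\f(s,s),\f(t,t)) \qquad\text{and}\qquad \f(\f(s,t),\f(s,t)).
\]
A path from the root makes two choices. In the left tree the first choice selects between $s$ and
$t$, and in the right tree the second one does. The difference is invisible when $s=t$. More
generally, let $S_{i,j}(s,t)$ ignore $i$ choices, obey the next one, and ignore $j$ more. Then
$S_{i,j}(s,t)=S_{j,i}(s,t)$ holds iff $i=j$ or $s=t$.

Say that a pair of trees has type $\Eq[\varphi]$ when its components are equal iff $\varphi$ is
true. The operation $(s,t)\mapsto(S_{I,J}(s,t),S_{J,I}(s,t))$, which we call a \emph{test}, has
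type
\[
  \Eq[\varphi]\to\Eq[I=J\vee\varphi].
\]
Now take $n$ copies of the test and, as in a linear dependent type, let the indexes depend on the
number $a$ of the copy. If $\varphi(a)$ stands for $\bigvee_{a\leq a'\leq n}I(a')=J(a')$, all the
copies are described at once by
\[
  [1\leq a\leq n]\cdot\big(\Eq[\varphi(a+1)]\to\Eq[\varphi(a)]\big).
\]
Composing them, and starting from two distinct leaves, gives a pair of type
$\Eq[\exists a.\,I(a)=J(a)]$, with $a$ ranging from $1$ to $n$.

Why does the dependency on $a$ matter? It turns equalities into \emph{inequalities}. For natural
numbers $x,y\leq n$,
\[
  x>y \quad\text{iff}\quad x=y+a \text{ for some } 1\leq a\leq n.
\]
So two programs can be made to agree \emph{because} two quantities differ. This is what a reduction
from the halting problem needs: the outputs should agree on every input which contains a mistake.

The trees involved are exponentially large, but a machine only follows one branch at a time. Along
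a branch it needs the index $a$, a few bits, and a way to count up to $I(a)$ and $J(a)$. These will
be provided by the pebble, the finite control and the reading head.

\section{Machines and Terms, Formally}
\label{sec:formal}

\subsection{Trees}

Our output \emph{trees} are given by the grammar $s,t::=\cc_0\mid\cc_1\mid\f(s,t)$. For
$i,j\in\N$ we put
\[
  B(t)=\f(t,t),\qquad\qquad S_{i,j}(s,t)=B^i\big(\f(B^j(s),B^j(t))\big).
\]

\subsection{Pebble Transducers}
\label{sec:ptt}

We only need transducers whose input is a word $w=w_1\cdots w_n$. It is presented as
${\triangleright}w{\triangleleft}$, with positions $0,\dots,n+1$.

\begin{definition}
A \emph{deterministic one-pebble transducer} has a finite set of states, one of which is initial.
A \emph{configuration} consists of a state, the position of the head, and the position of the
pebble if it has been dropped. The machine observes its state, the symbol under the head, and
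whether the pebble is lifted, under the head, or elsewhere. For each observation it has at most
one rule, whose right-hand side is
\[
  \langle q,m\rangle,\qquad \f(\langle q,\stay\rangle,\langle q',\stay\rangle),
  \qquad \cc_0,\qquad\text{or}\qquad \cc_1.
\]
Here $q,q'$ are states, and the instruction $m$ is to stay, move left, move right, drop the
lifted pebble under the head, or lift the pebble which is under the head.
\end{definition}

A rule rewrites a configuration into its right-hand side, where $\langle q,m\rangle$ denotes the
configuration obtained by executing $m$ and entering $q$. The \emph{output} of a configuration is
the finite tree it rewrites to, if there is one. We write $T(w)$ for the output of the initial
configuration, in which the head is on $\triangleright$ and the pebble is lifted. The transducer
$T$ is \emph{total} if $T(w)$ is always defined. Two transducers are \emph{equivalent} if they
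compute the same partial function.

This is the $1$-pebble tree transducer of~\cite{EM03} on the monadic tree
${\triangleright}(w_1(\cdots w_n({\triangleleft})\cdots))$. Monadic trees in which
$\triangleright$ is missing or misplaced can be recognised in a first pass and sent to $\cc_0$, so
our lower bound applies to that model. In~\cite{MSV} the head counts as a pebble, and our machines
have two.

\subsection{Simply Typed Terms}

Types are built from one base type $o$. Their \emph{order} is given by $\mathrm{ord}(o)=0$ and
$\mathrm{ord}(A\to A')=\max(\mathrm{ord}(A)+1,\mathrm{ord}(A'))$. Variables carry their types,
written in full. The order of a term is the largest order of the type of one of its subterms.
\emph{Conversion at order $r$} is the problem of deciding whether two given terms of the same
type, both of order at most $r$, are $\beta\eta$-equal.

Let $\exp_0(n)=n$ and $\exp_{j+1}(n)=2^{\exp_j(n)}$. The classes $j$-\ETI\ and $j$-\ESP\ are
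defined by the bounds $\exp_j(\mathrm{poly}(n))$. Hardness is under polynomial-time many-one
reductions.

\subsection{Known Properties}

Let $\Sigma=\{\inc_k,\dec_k,\zero_k\mid k=1,2\}$. A word over $\Sigma$ is executed from left to
right on two counters, both initially $0$. It is \emph{valid} if no counter becomes negative, each
$\zero_k$ is met when counter $k$ is $0$, and both counters are $0$ at the end. The control of a
two-counter machine is a finite automaton over $\Sigma$, and the machine may be required to empty
its counters before halting. Minsky's theorem thus reads as follows.

\begin{proposition}[\cite{Minsky}]\label{prop:minsky}
Whether a deterministic finite automaton over $\Sigma$ accepts some valid word is
$\Sigma^0_1$-complete.
\end{proposition}

\begin{proposition}[\cite{EM03}]\label{prop:em}
The translation of a deterministic $n$-pebble tree transducer is effectively a composition of
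$n+1$ deterministic $0$-pebble (that is, tree-walking) transducers. It is also effectively a
composition of $n+1$ deterministic macro tree transducers.
\end{proposition}

\begin{proposition}[\cite{CKS}]\label{prop:cks}
For $j\geq 0$, every language in $j$-\ESP\ is accepted by an alternating Turing machine in time
$\exp_j(\mathrm{poly}(n))$.
\end{proposition}

The last result is used only for comparison.

\begin{proposition}[\cite{Terui}]\label{prop:terui}
Whether a closed Boolean term of order $r$ normalises to true is $k$-\ETI-complete for $r=2k+2$,
and $k$-\ESP-complete for $r=2k+3$.
\end{proposition}

\section{From Obligations to Transducers}
\label{sec:undec}

\subsection{The Plan, Informally}

We want two outputs which agree iff the input word is not valid. The obvious way to say that a zero
test is wrong takes two nested quantifiers: there is a position holding $\zero_k$, and there is a
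positive number equal to the counter at that position. That would cost two pebbles.

We save one by treating $\zero_k$ as an instruction which \emph{resets} the counter. A word can
then fail in two ways. It may decrement a counter which is $0$, and this is an equality at one
position. Or some units may be lost in a reset or left over at the end. In that case the word has
more increments than decrements, which is a single inequality. Each condition needs just one index
variable.

\subsection{Preliminaries}

\subsubsection{Tests}

\begin{lemma}[Exchange]\label{lem:exchange}
For all $i,j\in\N$ and all trees $s,t$,
\[
  S_{i,j}(s,t)=S_{j,i}(s,t)\quad\text{iff}\quad i=j\ \text{ or }\ s=t.
\]
\end{lemma}
\begin{proof}
In both trees, every node of depth at most $i+j$ is labelled $\f$. Consider the subtree at the end
of a path $d_0\cdots d_{i+j}$, where $0$ means left and $1$ means right. In $S_{i,j}(s,t)$ it is
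$s$ if $d_i=0$, and $t$ otherwise. In $S_{j,i}(s,t)$ it is $s$ if $d_j=0$, and $t$ otherwise. If
$i=j$ or $s=t$, these subtrees agree for every path. If not, they differ for any path with $d_i=0$
and $d_j=1$.
\end{proof}

\subsubsection{Equational Programs}

A list $(i_1,j_1),\dots,(i_m,j_m)$ of pairs of natural numbers determines trees $R_b(a)$, for
$b\in\{0,1\}$ and $1\leq a\leq m+1$, by the equations
\begin{equation}\label{eq:prog}
\begin{aligned}
  R_0(a)&=S_{i_a,j_a}\big(R_0(a+1),R_1(a+1)\big) &&\quad(a\leq m),\\
  R_1(a)&=S_{j_a,i_a}\big(R_0(a+1),R_1(a+1)\big) &&\quad(a\leq m),\\
  R_b(m+1)&=\cc_b.
\end{aligned}
\end{equation}

\begin{lemma}[Chaining]\label{lem:chain}
$R_0(1)=R_1(1)$ iff $i_a=j_a$ for some $1\leq a\leq m$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:exchange}, for $a\leq m$ we have $R_0(a)=R_1(a)$ iff $i_a=j_a$ or
$R_0(a+1)=R_1(a+1)$. Since $R_0(m+1)\neq R_1(m+1)$, the claim follows by downward induction on $a$.
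\end{proof}

\subsubsection{The Obligation}

Fix $w\in\Sigma^n$. For $k\in\{1,2\}$, the occurrences of $\zero_k$ cut $w$ into possibly empty
factors without $\zero_k$, which we call its \emph{$k$-segments}. For each position
$1\leq p\leq n$ we define four indexes.
\begin{itemize}
\item If $w_p=\dec_k$, then $I_1(p)$ and $J_1(p)$ are the numbers of letters $\inc_k$ and
  $\dec_k$, respectively, which lie strictly before $p$ in the $k$-segment containing $p$. If $w_p$
  is not a decrement, then $I_1(p)=1$ and $J_1(p)=0$.
\item $I_2(p)=X$ and $J_2(p)=Y+p$, where $X$ and $Y$ are the total numbers of increments and of
  decrements in $w$, on both counters together.
\end{itemize}

\begin{lemma}\label{lem:obligation}
The word $w$ is not valid iff $I_\ell(p)=J_\ell(p)$ for some $1\leq p\leq n$ and $\ell\in\{1,2\}$.
\end{lemma}
\begin{proof}
The \emph{balance} of a prefix of a $k$-segment is its number of letters $\inc_k$ minus its number
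of letters $\dec_k$. The word is valid iff the following hold for both $k$:
\begin{enumerate}
\item[(a)] no prefix of a $k$-segment has negative balance;
\item[(b)] every whole $k$-segment has balance $0$.
\end{enumerate}
Along a segment the balance starts at $0$ and changes by at most one per letter. So (a) fails iff
some $\dec_k$ is met when the balance of its $k$-segment is $0$, that is, iff $I_1(p)=J_1(p)$ for
some $p$.

Suppose that (a) holds. The balances of all the $1$-segments and $2$-segments are then
nonnegative, and their sum is $X-Y\leq n$. Hence (b) fails iff $X-Y\in\{1,\dots,n\}$, that is, iff
$I_2(p)=J_2(p)$ for some $p$.
\end{proof}

\subsection{Auxiliary Routines}

A \emph{scan} is a deterministic finite-state routine which starts and ends with the head on the
pebble, never moves the pebble, and produces no output. Some of its stationary steps are
designated as \emph{ticks}. It \emph{computes} an index $K$ if, for every $w$ and every pebble
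position $1\leq p\leq n$, it ends after exactly $K(p)$ ticks.

\begin{lemma}\label{lem:scan}
Each of $I_1,J_1,I_2,J_2$ is computed by a scan.
\end{lemma}
\begin{proof}
For $I_1$, read the letter under the pebble. If it is not a decrement, tick once and stop. If it
is $\dec_k$, walk left up to the first $\zero_k$ or $\triangleright$, ticking on each $\inc_k$
strictly left of the pebble, and then walk right to the pebble. The scan for $J_1$ does not tick in
the first case, and counts $\dec_k$ in the second.

For $I_2$, walk to $\triangleright$, sweep to $\triangleleft$ ticking on each increment, and walk
left to the pebble. For $J_2$, do the same with decrements. Then walk from the pebble to
$\triangleright$, ticking on each of the positions $p,\dots,1$, and return to the pebble.
\end{proof}

To \emph{emit $K$ and go to $q$} means to run a private copy of the scan for $K$ which exits in
state $q$, and in which each tick $\langle q',\stay\rangle$ is replaced by
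$\f(\langle q',\stay\rangle,\langle q',\stay\rangle)$.

\begin{lemma}\label{lem:emit}
Let the head and the pebble be at $p$, and suppose that state $q$ has output $t$ there. Then
emitting $K$ and going to $q$ has output $B^{K(p)}(t)$.
\end{lemma}
\begin{proof}
Argue backwards along the run of the scan. An ordinary step leaves the output unchanged. A tick
puts the same configuration under both children of $\f$, so by determinism it applies $B$ to the
output.
\end{proof}

\subsection{The Two Transducers}

The transducers $T_0$ and $T_1$ have the same rules. Their main states are the following, for
$\ell\in\{1,2\}$ and $b,d\in\{0,1\}$.
\begin{itemize}
\item In $\Next_b$ the pebble is lifted. The machine moves right. If it reaches $\triangleleft$,
  it outputs $\cc_b$. Otherwise it drops the pebble and goes to $\Test_{1,b}$.
\item In $\Test_{\ell,b}$ it emits $I_\ell$ if $b=0$, and $J_\ell$ if $b=1$. It then goes to a
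  state with the rule
  \[
    \f\big(\langle\Pad_{\ell,b,0},\stay\rangle,\ \langle\Pad_{\ell,b,1},\stay\rangle\big).
  \]
\item In $\Pad_{\ell,b,d}$ it emits the other index, namely $J_\ell$ if $b=0$, and $I_\ell$ if
  $b=1$. If $\ell=1$, it then goes to $\Test_{2,d}$. If $\ell=2$, it lifts the pebble and goes to
  $\Next_d$.
\end{itemize}
The initial state of $T_b$ is $\Next_b$.

\subsection{Correctness}

\begin{proposition}\label{prop:fixed}
The transducers $T_0$ and $T_1$ are total, and $T_0(w)\neq T_1(w)$ iff $w$ is valid.
\end{proposition}
\begin{proof}
Consider the program~\eqref{eq:prog} for the list of length $m=2n$ whose entry number
$2(p-1)+\ell$ is $(I_\ell(p),J_\ell(p))$. We claim that
\begin{itemize}
\item $\Next_b$, with the head at $p\in\{0,\dots,n\}$, has output $R_b(2p+1)$;
\item $\Test_{\ell,b}$, with head and pebble at $p\in\{1,\dots,n\}$, has output
  $R_b(2(p-1)+\ell)$.
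\end{itemize}
We proceed by downward induction on the argument of $R_b$, treating $\Test$ before $\Next$ when
the arguments coincide. At $p=n$, the state $\Next_b$ outputs $\cc_b=R_b(2n+1)$. At $p<n$, it has
the output of $\Test_{1,b}$ at $p+1$, as required.

For $\Test_{\ell,0}$ at $p$, put $a=2(p-1)+\ell$. By the induction hypothesis and
Lemma~\ref{lem:emit}, the state $\Pad_{\ell,0,d}$ has output $B^{j_a}(R_d(a+1))$. By the same
lemma, $\Test_{\ell,0}$ has output
\[
  B^{i_a}\Big(\f\big(B^{j_a}(R_0(a+1)),\,B^{j_a}(R_1(a+1))\big)\Big)=R_0(a).
\]
For $\Test_{\ell,1}$, the numbers $i_a$ and $j_a$ change places, which gives $R_1(a)$.

Taking $p=0$ in the claim yields $T_b(w)=R_b(1)$. Lemmas~\ref{lem:chain} and~\ref{lem:obligation}
finish the proof.
\end{proof}

\begin{theorem}[Undecidability]\label{thm:main}
Equivalence of deterministic one-pebble tree transducers is undecidable. It is $\Pi^0_1$-hard
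already for total transducers from words over $\Sigma$ to trees over $\f,\cc_0,\cc_1$ which differ
only in their initial state.
\end{theorem}
\begin{proof}
Given a deterministic finite automaton $\mathcal{A}$ over $\Sigma$, let $T_b^{\mathcal{A}}$ first
run $\mathcal{A}$ on the input, remembering $b$. If $\mathcal{A}$ rejects, it outputs $\cc_0$.
Otherwise it returns to $\triangleright$ and enters $\Next_b$. The two transducers are total and
can share their rules. By Proposition~\ref{prop:fixed}, they are equivalent iff $\mathcal{A}$
accepts no valid word. Now apply Proposition~\ref{prop:minsky}.
\end{proof}

Proposition~\ref{prop:em} with $n=1$ gives the following.

\begin{corollary}\label{cor:comp}
Equivalence is undecidable for compositions of two deterministic tree-walking transducers, and for
compositions of two deterministic macro tree transducers.
\end{corollary}

\section{Indexed Copies at Work: Conversion}
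\label{sec:conv}

A pebble makes as many copies of a test as there are input positions. A short $\lambda$-term can
make many more, and can nest disjunctions with conjunctions. This gives our second result.

\begin{theorem}[Conversion]\label{thm:conv}
For every $r\geq 3$, conversion at order $r$ is $(r-3)$-\ESP-hard and belongs to $(r-2)$-\ESP.
Hardness holds for closed terms of type $(o\to o\to o)\to o\to o\to o$, and for $\beta$-equality
as well as $\beta\eta$-equality.
\end{theorem}

By Proposition~\ref{prop:terui}, Boolean evaluation at order $r$ is in
$\lfloor(r-2)/2\rfloor$-\ESP. For $r\geq 5$ we have $\lfloor(r-2)/2\rfloor<r-3$, so the space
hierarchy theorem shows that conversion is strictly harder than evaluation at each of these orders.

\subsection{Recursive Obligations}

We use four index variables $z,x_1,x_2,y$ and one predicate symbol $P$. Indexes and obligations
are given by
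\begin{align*}
  I,J&::=z\mid x_1\mid x_2\mid y\mid 0\mid 1\mid I+J,\\
  \varphi,\psi&::=I=J\mid\varphi\wedge\psi\mid\varphi\vee\psi\mid P(I_1,I_2,I_3,I_4).
\end{align*}
Constants and multiples abbreviate sums. An obligation $\varphi$ defines sets $P_t\subseteq\N^4$
as follows: $P_0$ is empty, and $P_{t+1}$ contains the values of $(z,x_1,x_2,y)$ which satisfy
$\varphi$ when $P$ is read as $P_t$. There is no negation, so $P_t\subseteq P_{t+1}$.

\begin{lemma}\label{lem:hard}
For each $j\geq 0$, the following is $j$-\ESP-hard: given $\varphi$, and $n\geq 1$ in unary, decide
whether $(0,0,0,0)\in P_{\exp_j(n)}$.
\end{lemma}
\begin{proof}
Take a language in $j$-\ESP\ and an input $w$. A tape can be simulated by two stacks. So, by
Proposition~\ref{prop:cks}, we can build in polynomial time an alternating machine with two stacks
over $\{1,2\}$ with the following properties. Its states are numbers. It starts in state $0$ with
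empty stacks, and first pushes a code of $w$. It has a finite accepting computation tree iff $w$
is in the language, and in that case it has one of height at most $\tau=\exp_j(e(|w|))$, for a
fixed polynomial $e$.

Code the empty stack by $0$, and the result of pushing $d\in\{1,2\}$ on a stack with code $x$ by
$2x+d$. This is a bijection between stacks and $\N$. Each state $q$ carries one instruction, from
which we define an obligation $\varphi_q$. We give the instructions for the first stack, those for
the second being symmetric.
\begin{itemize}
\item To accept or to reject, take $0=0$ or $0=1$, respectively.
\item To branch universally to $q'$ and $q''$, take $P(q',x_1,x_2,0)\wedge P(q'',x_1,x_2,0)$. To
  branch existentially, use $\vee$ instead.
\item To push $d$ and go to $q'$, take $P(q',2x_1+d,x_2,0)$.
\item To go to $q_0$ if the stack is empty, and otherwise to pop its top symbol $d$ and go to
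  $q_d$, take
  \[
    \big(x_1=0\wedge P(q_0,x_1,x_2,0)\big)
    \ \vee\bigvee_{d=1,2}\big(x_1=2y+d\wedge P(q_d,y,x_2,0)\big)
    \ \vee\bigvee_{d=1,2}P(q,x_1,x_2,2y+d).
  \]
\end{itemize}
The last two disjuncts guess the rest of the stack in $y$, one symbol at a time. Let $\varphi$ be
$\bigvee_q(z=q\wedge\varphi_q)$.

\emph{Soundness.} If $(q,x_1,x_2,y)\in P_t$, then the configuration $(q,x_1,x_2)$ has a finite
accepting tree. This follows by induction on $t$: the equation $x_1=2y+d$ determines the top and
the rest of the stack, and a guessing step does not change the configuration.

\emph{Completeness.} Fix an accepting tree of height at most $\tau$ for the initial configuration.
Its stacks have length at most $\tau$. From $y=0$, the code of a stack of length $l$ is reached by
$l$ guessing steps, so each instruction is simulated by at most $\tau+1$ unfoldings of $\varphi$.
By induction on $h$, a node $(q,x_1,x_2)$ whose subtree has height $h$ therefore satisfies
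$(q,x_1,x_2,0)\in P_{(h+1)(\tau+1)}$.

It remains to choose $n$ with $\exp_j(n)\geq(\tau+1)^2$. We take $n=(\tau+1)^2$ if $j=0$, and
$n=2e(|w|)+2$ otherwise.
\end{proof}

\subsection{The Lower Bound}

We treat $\f:o\to o\to o$ and $\cc_0,\cc_1:o$ as variables. A term of type $o$ with no other free
variable normalises to a tree. Consider the types
\[
  U=o\to o,\qquad E=(o\to o\to o)\to o\to o\to o,\qquad A_0=U\to U\to U\to U\to E,
\]
of orders $1$, $2$ and $2$. The number $i$ is represented by $\num{i}=\lambda s.B^i(s)$, of type
$U$. The two sides of a pair are selected by $\pi_0=\lambda s\,t.s$ and $\pi_1=\lambda s\,t.t$.

\begin{definition}
Consider terms whose free variables are among $\f,\cc_0,\cc_1$. A term $M:E$ \emph{represents} a
truth value $\theta$ if, for all trees $s,t$,
\[
  M\,\pi_0\,s\,t=_\beta M\,\pi_1\,s\,t\quad\text{iff}\quad\theta\ \text{ or }\ s=t.
\]
A term $G:A_0$ \emph{represents} $Z\subseteq\N^4$ if
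$G\,\num{i_1}\,\num{i_2}\,\num{i_3}\,\num{i_4}$ always represents the truth value of
$(i_1,i_2,i_3,i_4)\in Z$.
\end{definition}

With $u,v:U$ and $g,h:E$, define
\begin{align*}
  \mathsf{add}&=\lambda u\,v\,s.\ u\,(v\,s),\\
  \mathsf{eq}&=\lambda u\,v\,b\,s\,t.\ b\ \big(u\,(\f\,(v\,s)\,(v\,t))\big)\
                                          \big(v\,(\f\,(u\,s)\,(u\,t))\big),\\
  \mathsf{and}&=\lambda g\,h\,b\,s\,t.\ \f\,(g\,b\,s\,t)\,(h\,b\,s\,t),\\
  \mathsf{or}&=\lambda g\,h\,b\,s\,t.\ g\,b\,(h\,\pi_0\,s\,t)\,(h\,\pi_1\,s\,t).
\end{align*}
The term $\tr{\varphi}:E$ is obtained from $\varphi$ by reading the index variables as variables
of type $U$, reading $P$ as a variable of type $A_0$, and replacing $0,1,+,=,\wedge,\vee$ by
$\num{0},\num{1},\mathsf{add},\mathsf{eq},\mathsf{and},\mathsf{or}$. Put
\[
  \Phi=\lambda P\,z\,x_1\,x_2\,y.\tr{\varphi}\ :\ A_0\to A_0,
  \qquad\qquad G_0=\lambda z\,x_1\,x_2\,y.\tr{0=1}\ :\ A_0.
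\]
Both have order at most $3$, and the size of $\Phi$ is linear in that of $\varphi$.

\begin{lemma}\label{lem:repr}
For every $t$, the term $\Phi^t\,G_0$ represents $P_t$.
\end{lemma}
\begin{proof}
We have $\mathsf{add}\,\num{i}\,\num{j}=_\beta\num{i+j}$. By Lemma~\ref{lem:exchange},
$\mathsf{eq}\,\num{i}\,\num{j}$ represents the truth value of $i=j$. In particular, $G_0$
represents the empty set.

Suppose that $M$ and $M'$ represent $\theta$ and $\theta'$, and fix trees $s_0,s_1$. On these
trees, the two sides of $\mathsf{and}\,M\,M'$ agree iff both $\theta\vee s_0=s_1$ and
$\theta'\vee s_0=s_1$ hold. So this term represents $\theta\wedge\theta'$. Next, let $s'_b$ be the
normal form of $M'\,\pi_b\,s_0\,s_1$. The two sides of $\mathsf{or}\,M\,M'$ agree iff
$\theta\vee s'_0=s'_1$, and hence iff $\theta\vee\theta'\vee s_0=s_1$. So this term represents
$\theta\vee\theta'$.

By induction on $\varphi$, if $G$ represents $P_t$ then $\Phi\,G$ represents $P_{t+1}$. The lemma
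follows by induction on $t$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:conv}]
Let $j=r-3$, and take an instance $(\varphi,n)$ of Lemma~\ref{lem:hard}. We first build a term $G$
of polynomial size and order at most $r$ such that $G=_\beta\Phi^{\exp_j(n)}\,G_0$. If $j=0$, we
write out the $n$ applications of $\Phi$.

If $j\geq 1$, put $A_{i+1}=A_i\to A_i$, so that $A_i$ has order $i+2$. For $i\geq 2$, let
$D_i=\lambda g\,x.g\,(g\,x)$ be the Church numeral $2$ of type $A_i$. The term
\[
  N=\lambda g.\,D_{j+1}(\cdots(D_{j+1}\,g)\cdots),
\]
with $n$ occurrences of $D_{j+1}$, is $\beta$-equal to the Church numeral $2^n$ of type $A_{j+1}$.
Applying a Church numeral $m\geq 1$ to the numeral $2$ gives the numeral $2^m$. We can thus take
$G=N\,D_j\cdots D_2\,\Phi\,G_0$, where the list $D_j\cdots D_2$ is empty if $j=1$. The order of
$G$ is that of $A_{j+1}$, namely $r$.

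Now let
\[
  M_b=\lambda\f\,\cc_0\,\cc_1.\ G\,\num{0}\,\num{0}\,\num{0}\,\num{0}\,\pi_b\,\cc_0\,\cc_1
  \qquad(b=0,1).
\]
Since $\cc_0\neq\cc_1$, Lemma~\ref{lem:repr} gives $M_0=_\beta M_1$ iff
$(0,0,0,0)\in P_{\exp_j(n)}$. The $\beta$-normal forms of $M_0$ and $M_1$ are $\eta$-long, so the
same holds for $\beta\eta$-equality.
\end{proof}

\subsection{The Upper Bound}

This direction combines two known techniques: eliminating redexes one order at a
time~\cite{Schw,Terui}, and comparing grammar-compressed trees along a guessed path~\cite{BLM}. We
give the proof because our normal forms may contain binders.

\emph{Long terms} $L$, and their bodies $V$ of type $o$, are given by
\[
  L::=\lambda x_1\dots x_k.V\quad(k\geq 0),\qquad
  V::=x\,L_1\cdots L_l\ \mid\ (\lambda x_1\dots x_l.V)\,L_1\cdots L_l .
\]
The last form, in which $l\geq 1$, is a \emph{redex}. Its \emph{degree} is the order of the type of
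its abstraction. By $\eta$-expansion, a term of order at most $r$ becomes a long term of polynomial
size whose redexes have degree at most $r$.

\begin{lemma}\label{lem:degree}
A long term $L$ whose redexes have degree at most $d\geq 1$ can be reduced, in exponential time, to
a long term with at most $2^{|L|}$ nodes whose redexes have degree less than $d$.
\end{lemma}
\begin{proof}
Define $L^\circ$ homomorphically, except that a redex $(\lambda\vec x.V)\,\vec L$ of degree $d$ is
sent to $V^\circ[\vec L^\circ/\vec x]$. Each occurrence of $x_i$ is fully applied. So the
substitution yields a long term, and each redex it creates has as its degree the order of some
$x_i$, which is less than $d$. The bounds follow by induction from
$|V^\circ[\vec L^\circ/\vec x]|\leq|V^\circ|\cdot\max_i|L_i^\circ|$.
\end{proof}

\begin{lemma}\label{lem:pspace}
For long terms whose redexes have degree at most $2$, $\beta\eta$-equality is decidable in
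polynomial space.
\end{lemma}
\begin{proof}
Let $m$ bound the size of both terms, and rename their bound variables apart. We explore each
normal form with an environment machine in the style of~\cite{Krivine}.

A \emph{frame} $F$ maps variables to names or to closures $(L,F')$, where $L$ is an occurrence of
a subterm and $F'$ is a frame. The initial frame assigns names to the free variables and to the
outermost bound ones, in the same way for both terms. Every other frame has a \emph{predecessor}
frame and a \emph{label}, which is an occurrence of a subterm. The \emph{chain} of $F$ consists of
$F$ and its iterated predecessors.

A state is a closure $(V,F)$ with $V$ of type $o$. The machine starts from the body of the term
and the initial frame. In the steps below, the new frame has predecessor $F$ and label $V$.
\begin{enumerate}
\item If $V=(\lambda\vec x.V')\,\vec L$, go to $V'$ with the new frame $F[x_i\mapsto(L_i,F)]_i$.
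\item If $V=x\,\vec L$ with $\vec L$ nonempty, and $F(x)=(\lambda\vec y.V',F')$, go to $V'$ with
  the new frame $F'[y_i\mapsto(L_i,F)]_i$.
\item If $V=x$ and $F(x)$ is a closure, go to that closure.
\item If $V=x\,\vec L$ and $F(x)$ is a name, the state \emph{shows} that name. One may choose an
  argument $L_i=\lambda\vec y.V'$, and go to $V'$ with a new frame which extends $F$ by fresh
  names for $\vec y$.
\end{enumerate}
A state denotes a term, obtained by substituting closures and names for variables. Steps 1 and 2
perform head reductions on this term. Step 3 preserves it and shortens the chain. By normalisation,
the machine reaches a state which shows the head variable of the long normal form. Step 4 then
enters one of its arguments.

We now bound the size of a state. By inspection of the steps, a closure stored in $F$ refers to an
earlier frame in the chain of $F$, so it suffices to store the current chain. A variable of type
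other than $o$ receives a closure only in step 1, and then has order $1$. Indeed, all degrees are
at most $2$, and so by induction the variables $\vec y$ in step 2 have type $o$.

Order the occurrences of subterms by left-to-right prefix traversal. We claim that labels strictly
increase along each chain, and that in each state or stored closure $(L,F)$ all labels in the chain
of $F$ precede $L$. Step 3 preserves this. For the other steps it suffices that $V$ precedes each
$L_i$ and $V'$. This is clear except for $V'$ in step 2. There, $V$ lies in the body of the redex
which binds $x$, while $V'$ lies in an argument of that redex, and hence comes later. This proves
the claim. A chain thus has at most $m+1$ frames, each with at most $m$ entries.

Run the two machines together. Whenever they show the same name, guess an argument and use the same
fresh names on both sides. A name which occurs in neither state can be reused, so polynomially
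many names suffice. The long normal forms differ iff some sequence of guesses makes the machines
show different names. This is a nondeterministic polynomial-space test for inequality, and
Savitch's theorem concludes.
\end{proof}

Applying Lemma~\ref{lem:degree} $r-2$ times produces terms of size
$\exp_{r-2}(\mathrm{poly}(n))$ whose redexes have degree at most $2$. Lemma~\ref{lem:pspace} then
gives the upper bound, and completes the proof of Theorem~\ref{thm:conv}.

\section{Related Work}
\label{sec:rw}

Maneth~\cite{Maneth} surveys the equivalence problem for tree transducers. The question for a
single deterministic macro tree transducer goes back to Engelfriet~\cite{Eng80}. Seidl, Maneth and
Kemper~\cite{SMK} solved the top-down tree-to-string case by means of polynomial invariants. For
pebble transducers whose \emph{output} is a word, which compute the polyregular functions, the
question is posed by Boja\'nczyk~\cite{Boj}; without pebbles it is decidable~\cite{Gurari}. On the
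negative side, Boiret, Pi\'orkowski and Schmude~\cite{BPS} prove undecidability for register
automata over polynomials with substitution. Their result limits the method of polynomial
invariants, but concerns equality of polynomials rather than of output trees.

Xiao and Sun~\cite{XS} recently proved that equality of the trees generated by higher-order
recursion schemes is undecidable, also starting from two-counter machines. This is the closest
negative result we know. It concerns generators with higher-order recursion, whereas the machines
of Theorem~\ref{thm:main} have only a finite control and two positions in a read-only word.

Several of our ingredients have precedents. That a choice between equal subtrees cannot be observed
is the elimination rule of binary decision diagrams~\cite{Bryant}. Expressing a disjunction by a
single equation is familiar from word equations~\cite{KMP}. Replacing zero tests by resets, and
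checking at the end that nothing was lost, is standard for reset nets~\cite{AK,Sch}. Benedikt,
Duff, Sharad and Worrell~\cite{BDSW} discard runs with an illegal decrement by accumulating a
product which then vanishes. Our tests $I_1(p)=J_1(p)$ play the role of that product. The tests
$I_2(p)=J_2(p)$ add the final check, by comparing a global quantity with the index of each copy.

From~\cite{DLP,DLG} we take the notation for a family of copies with first-order indexes, and, for conversion, the
exact correspondence between a program and its obligations. We use none of the theorems of those
papers. Nguyen and Vanoni~\cite{NV} also connect token machines with transducers, by compiling
affine and almost affine $\lambda$-terms into tree-walking and invisible-pebble transducers.

Statman~\cite{Statman} proved that simply typed convertibility is not elementary.
Mairson~\cite{Mairson} simplified the proof, and Nguyen~\cite{Nguyen} showed that the problem is
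\textsf{TOWER}-complete even for safe terms. At fixed order, Schubert~\cite{Schubert} studied the
lowest levels, and Terui~\cite{Terui} classified Boolean evaluation. By Terui's upper bounds, no
reduction which compares a Boolean term with true can prove Theorem~\ref{thm:conv} for $r\geq 5$.
Our terms never compute the truth value of an obligation, which appears only when the two normal
forms are compared. This is why a stack of any length can be held in a value of type $o\to o$.

\section{Conclusions}

Indexed copies of one test turn first-order obligations into equalities between trees. When a
pebble numbers the copies, this shows that equivalence of deterministic pebble tree transducers is
undecidable for every positive number of pebbles. The same follows for compositions of two or more
deterministic macro tree transducers. When Church numerals make the copies, it shows that
conversion at order $r$ needs a tower of $r-O(1)$ exponentials.

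Some neighbouring questions are not settled here. Our two bounds on conversion are one exponential
apart. Theorem~\ref{thm:main} does not cover a single tree-walking or macro tree transducer, since
each test $X=Y+p$ reads the whole input while remembering $p$. Nor does it cover polyregular
functions, since writing our trees as words takes exponential length.

\end{document}
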